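# Multicolor and achromatic dynamic localization in periodically-curved waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dynamic localization of light can be made arbitrarily accurate in the full paraxial wave equation of a curved waveguide array, without tight-binding or one-band approximations, and for a whole interval of wavelengths at once. For finitely many wavelengths, a smooth bend of bounded slope reaches a self-imaging error $\epsilon$ with a period polylogarithmic in $1/\epsilon$. For an interval of wavelengths, an explicit bend reaches it with a period $\exp[O(\ln^2(1/\epsilon))]$. A sum rule shows that this order is optimal among adiabatic bends, however narrow the interval.

---

An ac force can make a wave packet in a lattice return periodically to its initial shape. This effect, dynamic localization (DL), was predicted by Dunlap and Kenkre [1] in the nearest-neighbor tight-binding (NNTB) model. Longhi *et al.* [2] observed it in sinusoidally-curved waveguide arrays and confirmed the resonance condition $J_0(\Gamma)=0$. That condition cancels one coupling constant at one wavelength, and later work has relaxed the two restrictions separately [3]. Dignam and de Sterke [4] showed that, in a one-band model, all couplings cancel exactly only if the force jumps whenever it changes sign. Such bends have been realized and their bandwidth studied [5,6], and the effect of smoothing the jumps has been examined [7]. A jump in curvature, however, scatters light into other bands. Broadband DL was proposed [8] and observed [9] with profiles that flatten the effective nearest-neighbor coupling around a central frequency. These designs are all derived in reduced models. To our knowledge it has not been shown that the underlying wave equation admits arbitrarily accurate DL over a continuous spectrum, nor what length such accuracy requires.

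In this Letter we construct bends that give DL to any accuracy in the full wave equation, at any fixed index contrast, with all couplings and interband transitions included. We also determine the cost of a continuous spectrum in the adiabatic regime. We measure lengths in units of the array period $a$ and set $\kappa=2\pi n_sa/\lambda$, where $n_s$ is the substrate index. The wave equation of Ref. [2] is then

$$
i\partial_z\psi=-\frac{1}{2\kappa}\partial_x^2\psi+W_\kappa\big(x-x_0(z)\big)\psi . \tag{1}
$$

Here $\kappa$ ranges over an interval $I=[\kappa_1,\kappa_2]$ with $0<\kappa_1<\kappa_2$. The potential $W_\kappa$ is real, bounded, of period 1, and continuous in $\kappa$ in the supremum norm, so step-index guides and material dispersion are allowed. Our only spectral assumption is that the first gap is open for all $\kappa\in I$.

The bend $x_0(z)$ has period $\Lambda\ge1$, continuous slope $s=\dot x_0$ and piecewise $C^1$ curvature $\dot s$. We place $z=0$ at a zero of $s$ and write $\theta=\max|s|$. In the frame of the guides, and up to a global phase, the periodic part of the Bloch component $k$ obeys

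$$
i\partial_z\phi=H\big(k-\kappa s(z)\big)\phi,\qquad H(k)=\frac{(-i\partial_x+k)^2}{2\kappa}+W_\kappa . \tag{2}
$$

Let $E(k)$ be the lowest eigenvalue of $H(k)$, $u(k)$ its normalized eigenvector with $\langle u,u'\rangle=0$, and $S(k)$ the reduced resolvent, which vanishes on $u$ and inverts $H-E$ on the other bands. Because the gap is open, these objects are analytic and bounded, with their derivatives, in a strip $|\mathrm{Im}\,k|\le h$, uniformly on $I$ [10]. For complex $k$, $\langle u,\cdot\rangle$ means $\langle u(\bar k),\cdot\rangle$. The shift $k\to k+2\pi$ only multiplies $u$ by $e^{-2\pi ix}$ and a constant phase, so the bounds are uniform in $\mathrm{Re}\,k$. In particular

$$
E(k)=\sum_nE_ne^{ink},\qquad |E_n|\le Ce^{-h|n|}. \tag{3}
$$

Positive constants $C,c$ may depend on the array and on the wavelengths considered, but never on $k$, $\Lambda$ or the target accuracy.

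With $U_k$ the exact one-period propagator of Eq. (2), we define the self-imaging error

$$
\epsilon(\kappa)=\min_{\varphi\in\mathbb R}\,\sup_{k\in\mathbb R}\|U_ku(k)-e^{i\varphi}u(k)\| . \tag{4}
$$

Every unit-power beam in the lowest band is then reproduced after $j$ periods, up to a phase, with $L^2$ error at most $j\epsilon$. The one-band model replaces $U_k$ by $e^{-i\Phi(k)}$, where

$$
\Phi(k)=\int_0^\Lambda E(k-\kappa s)\,dz=\sum_nE_nF(n\kappa)e^{ink},\qquad F(\xi)=\int_0^\Lambda e^{-i\xi s(z)}dz . \tag{5}
$$

We call the corresponding error $\epsilon_1(\kappa)$. For a sinusoid $F(\kappa)=\Lambda J_0(\Gamma)$ with $\Gamma=\kappa\theta$, so the condition of Refs. [1,2] removes just the terms $n=\pm1$. The departure of a bend from adiabaticity is measured by

$$
\mathcal A=\mathrm{Var}(\dot s)+\int_0^\Lambda\dot s^2\,dz ,
$$

where Var is the total variation over a period. Since $\dot s$ has zero mean, $|\dot s|\le\mathcal A$.

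Our results are the following.

**(i)** Fix any $r$ values $\kappa^{(1)},\dots,\kappa^{(r)}\in I$ and any $\alpha>1$. There are $C^\infty$ bends with $\Lambda\to\infty$ and $\theta\le\sum_i\pi/\kappa^{(i)}$ such that, at each of these values,

$$
\epsilon\le C\exp\big(-c\Lambda^{1/(r+\alpha)}\big). \tag{6}
$$

The constants here also depend on $\alpha$.

**(ii)** There are bends with $\Lambda\to\infty$ and $\theta\le C\ln\Lambda$ such that

$$
\max_I\epsilon+\mathcal A\le C\exp\big(-c\sqrt{\ln\Lambda}\big). \tag{7}
$$

**(iii)** Every bend satisfies

$$
\max_I\epsilon+\mathcal A\ge c\exp\Big(-C\sqrt{\min(\theta,\ln\Lambda)}\Big). \tag{8}
$$

The same lower bound holds for $\max_I\epsilon_1$ for every bend with $|\dot s|\le1$, that is, with radius of curvature no smaller than the array period.

Thus achromatic DL with error and nonadiabaticity below $\epsilon$ is always possible. The least possible values of $\ln\Lambda$ and of $\theta$ are both of order $\ln^2(1/\epsilon)$.

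We begin with (i). The bend is a staircase in slope, assembled from identical smooth steps. Let $\sigma(\tau)$ rise from 0 to 1 on $[0,1]$, with $\sigma'\propto\exp\{-[\tau(1-\tau)]^{-1/(\alpha-1)}\}$. All its derivatives vanish at both ends, and it obeys the Gevrey bound $|\sigma^{(j)}|\le C^{j+1}j!^\alpha$. Let $N$ be a large even integer and $\ell=C_0N^\alpha$, with $C_0$ a large constant. In one step, of length $\ell$, the argument of $H$ is $k+\delta\sigma(z/\ell)$, where $\delta$ is real and $O(1/N)$. We claim that for real $k$ the step acts as

$$
u(k)\ \longmapsto\ e^{-i\chi(k)}u(k+\delta)+O(\ell e^{-N}), \tag{9}
$$

where $\chi$ is $2\pi$-periodic, analytic and $O(\ell)$ in the strip.

The proof is a superadiabatic iteration of the kind developed in Ref. [11]. Put $\tau=z/\ell$ and $B(\tau)=H(k+\delta\sigma)-H(k)$, and evaluate $u,E,S$ at the fixed, possibly complex, point $k$. For $w(\tau)$ with $\langle u,w\rangle=0$, define

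$$
\beta(w)=\langle u,B(u+w)\rangle,\qquad \mathcal Tw=S\big[i\ell^{-1}\partial_\tau w-(B-\beta(w))(u+w)\big].
$$

The bracket has no component along $u$. Direct substitution therefore shows that $\phi=f(\tau)(u+w)$, with $f=\exp[-i\ell\int_0^\tau(E+\beta)\,d\tau']$, satisfies

$$
\big[i\partial_z-H(k)-B\big]\phi=f\,(H(k)-E)(\mathcal Tw-w). \tag{10}
$$

We iterate $w_{j+1}=\mathcal Tw_j$ from $w_0=0$ and use the Gevrey norms [12]

$$
\|w\|_\rho=\sum_{j\ge0}\frac{\rho^{\alpha j}}{j!^\alpha}\sup_\tau\|\partial_\tau^jw\|,
$$

where vectors carry the graph norm of $H(\mathrm{Re}\,k)$. These norms are submultiplicative by the Leibniz rule. They also satisfy $\|\partial_\tau w\|_{\rho-t}\le t^{-\alpha}\|w\|_\rho$, because $(j+1)t(\rho-t)^j\le\rho^{j+1}$.

Fix $\rho$ with $\|\sigma\|_{2\rho}<\infty$, and set $\rho_j=(2-j/N)\rho$ and $D_j=\|w_{j+1}-w_j\|_{\rho_j}$. The map $w\mapsto S(B-\beta(w))(u+w)$ has size and Lipschitz constant $O(1/N)$ on the unit ball of each of these norms. Hence $D_0\le C/N$ and, for $1\le j\le N$,

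$$
D_j\le C\big[(N/\rho)^\alpha/\ell+1/N\big]D_{j-1}\le e^{-1}D_{j-1},
$$

once $C_0$ and $N$ are large. The same induction keeps the iterates in the unit ball. We conclude that $D_N=O(e^{-N})$.

Take $w=w_N$ and $k$ real. Then $\|\phi\|\ge|f|$ in $L^2$, so the right side of Eq. (10) is $O(e^{-N}\|\phi\|)$. By unitarity and Gronwall's inequality, $\phi$ stays within $O(\ell e^{-N})$ of the exact solution with the same initial value.

It remains to identify the end values. By induction, all $\tau$-derivatives of every $w_j$ vanish at both ends. At $\tau=0$ we have $B=0$, so $w_N(0)=0$. At $\tau=1$ the iteration reduces to a static contraction with ratio $O(1/N)$. Its fixed point is $u(k+\delta)/\langle u,u(k+\delta)\rangle-u$, and $w_N(1)$ lies within $O(e^{-N})$ of it. This proves Eq. (9), with

$$
\chi(k)=\ell\int_0^1[E+\beta(w_N)]\,d\tau-i\ln\langle u,u(k+\delta)\rangle .
$$

The argument of the logarithm is $1+O(1/N)$. The construction is analytic in $k$ and covariant under $k\to k+2\pi$, so $\chi$ has the stated properties.

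The nonadiabatic corrections contained in $\chi$ need not be computed. Summing $N$ equally spaced translates removes every Fourier harmonic that is not a multiple of $N$, so

$$
\sum_{j=1}^N\chi(k+2\pi j/N)=\text{const}+O(N\ell e^{-hN}). \tag{11}
$$

This is the cancellation behind quasi-Bloch oscillations in ac-dc fields [13,14]. Here it is applied to the complete multiband phase, and we arrange for it to occur at all $r$ wavelengths.

Let $\delta_i=2\pi/(N\kappa^{(i)})$. To each point $\mathbf j$ of the grid $\{-N/2,\dots,N/2\}^r$ assign the slope $s_{\mathbf j}=\sum_ij_i\delta_i$. Give an edge in direction $i$ the multiplicity $\prod_{l\ne i}\nu(j_l)$ in each of its two orientations, where $\nu(\pm N/2)=1$ and $\nu=2$ otherwise. This directed multigraph is connected, and in-degrees equal out-degrees, so it has an Euler circuit starting at $\mathbf j=0$.

We follow this circuit, realizing each edge that leaves $\mathbf j$ by the step $s=s_{\mathbf j}\pm\delta_i\sigma(z/\ell)$. The resulting slope is smooth and periodic, and obeys the bound in (i). Its mean vanishes by the symmetry $\mathbf j\to-\mathbf j$, so $x_0$ is periodic as well. Since $\sum_j\nu(j)=2N$, the period is

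$$
\Lambda=r(2N)^r\ell=2^rrC_0N^{r+\alpha}.
$$

Now fix $\kappa=\kappa^{(p)}$. Group the steps that have the same direction, the same orientation and the same starting coordinates other than $j_p$. Raising $j_p$ by one shifts the argument of $\chi$ by $-2\pi/N$. For steps in direction $p$, the index $j_p$ takes $N$ consecutive values with equal multiplicity, and Eq. (11) applies. For any other direction, it takes $N+1$ values with weights proportional to $1,2,\dots,2,1$. The two end values differ by $2\pi$ in momentum, so Eq. (11) applies twice.

Composing Eq. (9) around the circuit thus gives

$$
U_ku(k)=e^{-i\Theta}u(k)+O(\Lambda e^{-cN}),
$$

with $\Theta$ independent of $k$. By unitarity, $\Theta$ is real to the same accuracy. This proves (i).

For one wavelength the staircase has $\theta=\pi/\kappa$, close to the value $2.405/\kappa$ of the sinusoid in Ref. [2]. Its curvature is continuous. This does not conflict with Ref. [4], which concerns exactly zero error.

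To treat an interval of wavelengths we first compare the exact and one-band evolutions, following Kato's adiabatic argument [15]. Let $q=k-\kappa s(z)$, $v=Su'$ and $G(z)=e^{-i\int_0^zE(q)dz'}U_k(z)^{-1}$, where $U_k(z)$ propagates from 0 to $z$. Then $\dot G=iG(H-E)$ and $(H-E)v=u'$. With $u$ and $v$ evaluated at $q$,

$$
\frac{d}{dz}(Gu)=\dot q\,Gu'=-i\dot q\,\frac{d}{dz}(Gv)+i\dot q^2Gv' .
$$

We integrate over a period, treating the first term by parts. Since $G$ is unitary and $v,v'$ are bounded,

$$
\|U_ku(k)-e^{-i\Phi(k)}u(k)\|\le C\mathcal A,\qquad\text{so}\qquad|\epsilon-\epsilon_1|\le C\mathcal A . \tag{12}
$$

For the square-wave curvature of Refs. [4,5], this estimate gives an error $O(1/\Lambda)$, to be compared with Eq. (6).

We now prove (ii) by prescribing the radius of curvature $R$ as an even, positive function of the slope. Let $s$ sweep $0\to\theta\to-\theta\to0$ with $|\dot s|=1/R(s)$. The mean slope vanishes, and

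$$
F(\xi)=2\int_{-\theta}^{\theta}R(s)e^{-i\xi s}ds,\qquad \Lambda=F(0). \tag{13}
$$

We need $F$ small for $|\xi|\ge\kappa_1$, and $R$ large everywhere. The Kaiser window of signal processing [16], $K(s)=I_0(\kappa_1\sqrt{\theta^2-s^2})$, has the transform

$$
\int_{-\theta}^\theta Ke^{-i\xi s}ds=\frac{2\sin\big(\theta\sqrt{\xi^2-\kappa_1^2}\big)}{\sqrt{\xi^2-\kappa_1^2}}, \tag{14}
$$

whose modulus is at most $2\theta$ for $|\xi|\ge\kappa_1$. A small multiple of $K$ meets the first requirement. It violates the second near $s=\pm\theta$, where $K\simeq1$. We therefore add an edge layer that raises $R$ there but has many vanishing moments.

Let $m$ be a large integer, and set

$$
b=\frac{h}{2\kappa_2},\qquad d=\frac{b}{24e^2},\qquad \theta=\frac{(13m)^2}{\kappa_1^2d}>2d .
$$

With $P_j$ the Legendre polynomials, put $p_j(t)=P_j(2t/d-3)$ and

$$
Q(t)=\sum_{j<m}\frac{2j+1}{d}\,p_j(t)\int_0^dp_j(t')\,dt' .
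$$

Define $g=1$ on $[0,d)$, $g=-Q$ on $[d,2d]$, and $g=0$ elsewhere. By the orthogonality of the $p_j$ on $[d,2d]$, the moments of $g$ of order below $m$ vanish. We have $|p_j|\le1$ on $[d,2d]$ and $|p_j|\le P_j(3)\le6^j$ on $[0,d]$. Hence $|g|\le m^26^{m-1}\le12^m$, and Taylor's formula gives

$$
\Big|\int g(t)e^{i\xi t}dt\Big|\le2d\,12^m\frac{(2d|\xi|)^m}{m!}\le2d\,e^{-2m}e^{b|\xi|}. \tag{15}
$$

The achromatic bend is

$$
R(s)=e^{-m}K(s)+e^mg(\theta-|s|). \tag{16}
$$

We first check that it is adiabatic. For $|s|>\theta-d$, clearly $R\ge e^m$. For $|s|\le\theta-d$ we have $\theta^2-s^2\ge\theta d$. The bound $I_0(y)\ge e^{y/2}/3$ then gives

$$
K\ge I_0(13m)\ge2\cdot12^me^{2m},
$$

so $R\ge e^{-m}K/2\ge12^me^m$ there. Consequently $\int\dot s^2dz=2\int ds/R\le4\theta e^{-m}$.

The function $1/R$ has a fixed number of jumps and is piecewise monotone outside the two layers that contain $Q$. Inside these layers,

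$$
|(1/R)'|\le4|(e^m/K)'|+e^{-m}144^{-m}|Q'| ,
$$

and $Q$, a polynomial of degree below $m$, has variation at most $2m\,12^m$. Therefore $\mathrm{Var}(\dot s)=O(e^{-m})$ and $\mathcal A=O(m^2e^{-m})$.

Next, Eqs. (13)–(16) give $|F(\xi)|\le C\theta e^{-m}e^{b|\xi|}$ for $|\xi|\ge\kappa_1$. Since $b\kappa\le h/2$, Eq. (3) yields, for every $\kappa\in I$,

$$
\epsilon_1\le\sum_{n\ne0}|E_nF(n\kappa)|\le Cm^2e^{-m}.
$$

By Eq. (12), $\epsilon$ obeys the same bound. Finally $\int g=0$, so $\Lambda=4e^{-m}\sinh(\kappa_1\theta)/\kappa_1$ and $\ln\Lambda\sim\kappa_1\theta\propto m^2$. This proves (ii). The bend depends on the array only through $\kappa_1$ and $h/\kappa_2$, so no resonance has to be tuned.

The proof of (iii) starts from the fact that no coupling of a real array can vanish. We use the theorem of Marchenko and Ostrovskii [17]. Write the spectral parameter as $E(0)+\zeta^2/2\kappa$. The quasimomentum $k(\zeta)$ maps the upper half-plane conformally onto the upper half-plane with vertical slits of bounded height at $\mathrm{Re}\,k=j\pi$, $j\ne0$. The slits are the images of the gaps, the map is symmetric about the imaginary axis, and $k\sim\zeta$ at infinity.

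It follows that $E(k)$ continues analytically to the half-strip $|\mathrm{Re}\,k|<\pi$, $\mathrm{Im}\,k>0$, with quadratic growth and $E(-\bar k)=\overline{E(k)}$. On the right edge, $\mathrm{Im}\,E$ vanishes along the slit and is positive above it. Deforming the Fourier integral onto the two edges gives

$$
E_n=\frac{(-1)^n}{\pi}\int_0^\infty\mathrm{Im}\,E(\pi+iy)\,e^{-ny}dy,\qquad n\ge1 .
$$

Thus $|E_n|$ is positive and, by the Cauchy–Schwarz inequality, log-convex in $n$. In particular $|E_n|\ge|E_1||E_2/E_1|^{n-1}$. As $E_1$ and $E_2$ are continuous on $I$, there is $h'>0$ such that $|E_n|\ge2e^{-h'n}$ for all $n\ge1$ and $\kappa\in I$.

Suppose that $|\dot s|\le1$ and that $\epsilon_1\le e^{-L}$ throughout $I$, with $L>0$. Being continuous in $k$, $\Phi$ then stays within $2e^{-L}$ of a constant, so $|E_nF(n\kappa)|\le2e^{-L}$ for $n\ne0$. The intervals $nI$ cover all $\xi\ge\xi_0$, where $\xi_0=\kappa_1\lceil\kappa_1/(\kappa_2-\kappa_1)\rceil$. Also $|F|$ is even and at most $\Lambda$. With $b'=h'/\kappa_1$ we obtain, for all real $\xi$,

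$$
\ln|F(\xi)|\le-L+b'|\xi|+(L+\ln\Lambda)\,\mathbf 1_{\{|\xi|<\xi_0\}} . \tag{17}
$$

This conflicts with a sum rule similar to Bode's [18]. Let $s_+=\max s$, and consider the entire function

$$
M(\zeta)=\int_0^\Lambda e^{i\zeta(s_+-s(z))}dz .
$$

It has modulus $|F|$ on the real axis and is bounded in the upper half-plane. On the line $\mathrm{Im}\,\zeta=2y>0$ it satisfies $|M|\le M(2iy)\le M(iy)$.

Apply the Poisson inequality to the subharmonic function $\ln|M|$ in the strip $0<\mathrm{Im}\,\zeta<2y$, at the point $iy$. Each edge has harmonic measure $d\xi/[4y\cosh(\pi\xi/2y)]$, of total mass $1/2$. The upper edge contributes at most $\frac12\ln M(iy)$, and therefore

$$
\ln M(iy)\le\int_{-\infty}^\infty\frac{\ln|F(\xi)|\,d\xi}{2y\cosh(\pi\xi/2y)} . \tag{18}
$$

The kernel has mass 1. Its first absolute moment is below $y$, and its mass on $|\xi|<\xi_0$ is at most $\xi_0/y$. Inserting Eq. (17) gives

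$$
\ln M(iy)\le-L+b'y+\frac{\xi_0}{y}(L+\ln\Lambda). \tag{19}
$$

We use two lower bounds on $M(iy)$. First, bounded curvature forces the slope to linger near its maximum, so $M(iy)\ge\int_0^1e^{-yz}dz\ge1/(1+y)$. The choice $y=L/2b'$ in Eq. (19) then yields

$$
\ln\Lambda\ge\frac{L}{2b'\xi_0}\Big[\frac L2-2b'\xi_0-\ln\Big(1+\frac{L}{2b'}\Big)\Big]. \tag{20}
$$

Second, $M(iy)\ge\Lambda e^{-2\theta y}$, and the choice $y=2\xi_0$ yields

$$
\ln\Lambda+L\le8\xi_0\theta+4b'\xi_0 . \tag{21}
$$

For $L$ above a constant, both $\ln\Lambda$ and $\theta$ therefore exceed $cL^2$. This is the asserted bound on $\max_I\epsilon_1$. As for Eq. (8), it is trivial if $\mathcal A\ge1$. Otherwise $|\dot s|<1$, and it follows from Eq. (12). This proves (iii).

The same arguments settle the NNTB problem that underlies Refs. [8,9], in which $E_{\pm1}$ are the only couplings. There $|F|\le C\max_I\epsilon_1$ is required only on $\pm I$. Let $\omega\in(0,1)$ be the mass of the kernel in Eq. (18) on $\pm I$, for any fixed $y$. Then $\max_I\epsilon_1\ge c\Lambda^{-(1-\omega)/\omega}$ whenever $|\dot s|\le1$. Conversely, taking $b=m/2\kappa_2$ in the construction (16) gives $\epsilon_1=O(me^{-m/2})$ with $\ln\Lambda=O(m)$. The optimal NNTB error is thus bounded above and below by powers of $1/\Lambda$. The much slower law (7) is caused by the distant couplings, which that model omits.

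The scope of these results should be made clear. They are asymptotic statements about Eq. (1) for an infinite array. They concern the part of the input that lies in the chosen band, and (i) and (ii) hold with the same proofs for any isolated band. The constants have not been optimized, and Eq. (16) is not meant as a fabrication recipe, since its slope grows beyond the paraxial range at high accuracy. Equation (8) shows that such growth is unavoidable: at fixed maximum slope, an adiabatic bend has an achromatic error floor that no increase in length removes. The lower bound does not cover bends that deliberately drive interband transitions, and whether these can do better remains open.

In conclusion, DL can be made arbitrarily accurate in the full wave equation of a curved array, at any finite set of wavelengths and over any compact interval on which the band is isolated. A finite set costs a period polylogarithmic in $1/\epsilon$ at bounded slope. An interval of any width costs, in the adiabatic regime, a slope and a logarithm of the period of order exactly $\ln^2(1/\epsilon)$.

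---

[1] D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986).

[2] S. Longhi, M. Marangoni, M. Lobino, R. Ramponi, P. Laporta, E. Cianci, and V. Foglietti, Phys. Rev. Lett. **96**, 243901 (2006); arXiv:quant-ph/0511132.

[3] I. L. Garanovich, S. Longhi, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rep. **518**, 1 (2012); arXiv:1107.2992.

[4] M. M. Dignam and C. M. de Sterke, Phys. Rev. Lett. **88**, 046806 (2002).

[5] R. Iyer, J. S. Aitchison, J. Wan, M. M. Dignam, and C. M. de Sterke, Opt. Express **15**, 3212 (2007).

[6] A. Joushaghani *et al.*, Phys. Rev. Lett. **109**, 103901 (2012).

[7] P. Domachuk, C. M. de Sterke, J. Wan, and M. M. Dignam, Phys. Rev. B **66**, 165313 (2002).

[8] I. L. Garanovich, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. E **74**, 066609 (2006); arXiv:physics/0607218.

[9] A. Szameit *et al.*, Nature Phys. **5**, 271 (2009).

[10] W. Kohn, Phys. Rev. **115**, 809 (1959); T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.

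[11] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[12] J.-P. Marco and D. Sauzin, Publ. Math. IHÉS **96**, 199 (2003).

[13] J. Wan, C. M. de Sterke, and M. M. Dignam, Phys. Rev. B **70**, 125311 (2004).

[14] A. Joushaghani *et al.*, Phys. Rev. Lett. **103**, 143903 (2009).

[15] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

[16] J. F. Kaiser and R. W. Schafer, IEEE Trans. Acoust. Speech Signal Process. **28**, 105 (1980).

[17] V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. **26**, 493 (1975).

[18] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945).
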